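\documentclass{amsproc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\hr}{\hookrightarrow}
\newcommand{\hc}{\overset{c}{\hookrightarrow}}
\newcommand{\itp}{\mathbin{\hat{\hat\otimes}}}
\newcommand{\N}{\mathbb N}
\newcommand{\bN}{\beta\mathbb N}
\DeclareMathOperator*{\Lim}{Lim}

\numberwithin{equation}{section}

\begin{document}

\title[Classification of injective tensor products]{A complete classification of the injective tensor products of $l_1$, $l_\infty$ and separable $C(K)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the injective tensor powers $E_r$ of $l_1$ are mutually non-isomorphic, which solves a problem of Causey, Galego and Samuel. We prove the same for the injective tensor powers $C(\bN^n)$ of $l_\infty$. Both facts belong to an isomorphic classification of all finite injective tensor products of copies of $l_1$, $l_\infty$ and separable $C(K)$ spaces.

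For infinite compact metric spaces $K,K'$ and integers $n,n',r,r'\ge0$, the classification says that (a) and (b) below are equivalent.
\begin{enumerate}
\item[(a)] $C(\bN^n\times K,E_r)$ is isomorphic to $C(\bN^{n'}\times K',E_{r'})$.
\item[(b)] $n=n'$, $r=r'$, and either $n\ge2$ or $C(K)$ is isomorphic to $C(K')$.
\end{enumerate}
The case of finite $K$ is settled as well. In particular, $C(\bN\times\bN)$ is isomorphic to $C(\bN\times\bN\times[0,1])$ but not to $C(\bN\times\bN\times\bN)$.
\end{abstract}

\maketitle

\section{Introduction}

Banach spaces are real, compact spaces are nonempty and Hausdorff, and unexplained terminology is that of \cite{AK} and \cite{DF}. By $C(K,X)$ we mean the space of continuous functions from a compact space $K$ into a Banach space $X$, with the supremum norm. We abbreviate $C(K,\mathbb R)$ to $C(K)$. The Stone--\v Cech compactification of $\N=\{1,2,\dots\}$ is $\bN$, and $\bN^n$ always stands for $(\bN)^n$, a single point if $n=0$.

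The symbols $X\sim Y$, $X\hr Y$ and $X\hc Y$ mean that $X$ is isomorphic to $Y$, to a subspace of $Y$, and to a complemented subspace of $Y$, respectively. The injective tensor product is $X\itp Y$, and we put
$$E_0=\mathbb R,\qquad E_r=l_1\itp\cdots\itp l_1\quad(r\text{ factors}).$$

Every finite injective tensor product of copies of $l_1$, $l_\infty$ and separable $C(K)$ spaces has the form
\begin{equation}\label{spaces}
C(\bN^n\times K,E_r),\qquad n,r\ge0,\quad K\text{ compact metric}.
\end{equation}
These are iterated spaces of compact operators, since $l_1\itp X=\mathcal K(c_0,X)$ and $l_\infty\itp X=\mathcal K(l_1,X)$. Our purpose is to decide when two of them are isomorphic. We first describe what is known about each of the three parameters.

The space $E_r$ is the space of bounded $r$-linear forms on $c_0$. Kwapie\'n and Pe\l czy\'nski \cite{KP} showed that $E_2\not\hr E_1$. Answering a question of Aron, Causey, Galego and Samuel \cite{CGS} proved that
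$$E_3\not\hr E_2.$$
Their invariant is a lower $l_2$ estimate which fails in every $E_r$ with $r\ge3$. They asked whether $E_r\sim E_{r'}$ implies $r=r'$ when $r,r'\ge3$ \cite[Problem 1.4]{CGS}.

Concerning $n$, the theorem of Cembranos \cite{Ce} and Freniche \cite{Fr} gives $c_0\hc C(\bN^2)$, and so $C(\bN^2)\not\sim C(\bN)$. Plebanek, Rondo\v s and Sobota \cite{PRS} obtained the much stronger relation
\begin{equation}\label{prs}
C([0,1]^{\mathfrak c})\hc C(\bN^2).
\end{equation}
It follows that each of the spaces $C(\bN^n)$, $n\ge2$, is a quotient of every other one. They also embed into one another, because $\bN^n$ is separable. The compact spaces $\bN^n$ are distinguished by the work of van Douwen \cite{vD}, see also Farah \cite{Fa}. Function spaces on products have been distinguished for other kinds of factors, such as separable compact lines \cite{Mi} and ordinal intervals \cite{Ca}. We know of no earlier result which separates $C(\bN^2)$ from $C(\bN^3)$.

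Concerning $K$, Alspach and Galego \cite{AG1} proved for infinite compact metric spaces that
\begin{equation}\label{cancel}
C(\bN\times K,X)\sim C(\bN\times K',X)\Longleftrightarrow C(K)\sim C(K'),
\end{equation}
provided that $c_0\not\hr X$. This leaves out the case $X=l_\infty$.

Our starting point is the argument by which the same authors later showed that $\mathcal K(c_0)\not\hr\mathcal K(c_0(l_p),l_q)$ for $1<p\le q<\infty$ \cite[Lemma 3.1 and Theorem 3.2]{AG2}. In that argument a finite margin of a space of matrices is too small to contain a summand of a given $c_0$-sum. A gliding hump therefore takes one vector from each summand to a block diagonal, where the norm can be computed. In section \ref{secl1} we turn this into a descent on the number of tensor factors, and we obtain
$$E_{r'}\hr E_r\Longleftrightarrow r'\le r.$$
In section \ref{seclinf} we perform the reduction to a diagonal on arrays of measures. As in \cite[Proposition 4.1]{AG2}, a disjointness lemma is combined with a counting argument on an uncountable family. The outcome is that, for separable $X\ne\{0\}$,
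$$C(\bN^m)\hc C(\bN^n,X)\Longleftrightarrow m\le n.$$
In section \ref{secabs} we show that \eqref{cancel} fails completely for $X=l_\infty$. Indeed,
$$C(\bN^2\times K)\sim C(\bN^2)$$
for every compact metric space $K$. Section \ref{secclass} assembles these results into the classification of the spaces \eqref{spaces} (Theorems \ref{iso} and \ref{finite}).

\section{Preliminaries}

Here we collect the known facts on which the proofs depend.

We have $C(K)\itp X=C(K,X)$ and $C(K)\itp C(L)=C(K\times L)$. Tensoring with a fixed space preserves the relations $\sim$, $\hr$ and $\hc$, together with their constants \cite{DF}. We use Pe\l czy\'nski's decomposition method in the following form: if $X\hc Y$, $Y\hc X$ and both spaces are isomorphic to their squares, then $X\sim Y$. We also use Pe\l czy\'nski's theorem that $L_\infty[0,1]\sim l_\infty$, and Milutin's theorem that all $C(K)$ spaces with $K$ uncountable and metric are isomorphic \cite{AK}.

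The precise form of \eqref{cancel} is as follows.

\begin{theorem}[\cite{AG1}]\label{AG}
Let $X\neq\{0\}$ be a Banach space with $c_0\not\hr X$, and let $K,K'$ be infinite compact metric spaces. If $C(\bN\times K,X)\sim C(\bN\times K',X)$, then $C(K)\sim C(K')$.
\end{theorem}

Two results on weak compactness will be needed \cite[Sections 5.2 and 5.3]{AK}. The first is the Kadec--Pe\l czy\'nski splitting lemma. If $\lambda$ is a probability, every bounded sequence in $L_1(\lambda)$ has a subsequence $(f_k)$ for which there are sets $D_k$ with $\lambda(D_k)\to0$ such that $(f_k1_{D_k^c})$ is uniformly integrable and weakly convergent.

The second is Grothendieck's criterion. For a bounded set $\mathcal M$ of positive Radon measures on a compact space, either there are disjoint open sets $O_k$ and $\mu_k\in\mathcal M$ with $\inf_k\mu_k(O_k)>0$, or $\mathcal M$ is a uniformly integrable subset of $L_1(\lambda)$ for some Radon probability $\lambda$.

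A compact space is an \emph{$F$-space} if disjoint cozero sets have disjoint closures. Both $\bN$ and $\bN\setminus\N$ are $F$-spaces \cite{GJ}. Two sets are \emph{separated} if neither meets the closure of the other. Separated $\sigma$-compact subsets of a compact space have disjoint open neighborhoods, and these can be shrunk to cozero sets. Hence in a compact $F$-space
\begin{equation}\label{sep}
\text{separated $\sigma$-compact sets have disjoint closures.}
\end{equation}

Finite subsets of $\N$ are identified with increasing tuples, and $[M]^m$ is the set of $m$-element subsets of $M$. Commas denote concatenation. Thus $(s,a)$ is the tuple $s$ followed by an integer $a>\max s$. We shall use Ramsey's theorem, and the fact that every infinite subset of $\N$ carries an uncountable almost disjoint family of infinite sets.

\section{On the subspaces of the $E_r$ spaces}\label{secl1}

The goal of this section is Theorem \ref{l1}, which counts the factors equal to $l_1$. For $r\ge1$, the space $E_r$ is the completion of the finitely supported functions on $\N^r$ under the norm
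$$\|x\|=\sup\Big\{\sum_{k_1,\dots,k_r}x(k_1,\dots,k_r)u_1(k_1)\cdots u_r(k_r):u_1,\dots,u_r\in[-1,1]^{\N}\Big\}.$$
Restriction to a product of subsets of $\N$ is a contractive projection. We write $P_A$ for the restriction to $A^r$ and put $Q_N=P_{(N,\infty)}$. Let $\pi_{l,k}:E_r\to E_{r-1}$ be the contraction which fixes the $l$th variable at the value $k$. The following lemma describes the block diagonals and the margins.

\begin{lemma}\label{block}
Let $r\ge1$.
\begin{enumerate}
\item[(a)] If $A_1,\dots,A_d$ are disjoint and $x_i=P_{A_i}x_i\in E_r$, then $\|\sum_ix_i\|=\sum_i\|x_i\|$.
\item[(b)] For $x\in E_r$ we have $\|(I-Q_N)x\|\le\sum_{l\le r}\sum_{k\le N}\|\pi_{l,k}x\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each $i$ take $u_1^i,\dots,u_r^i$, supported in $A_i$, which almost norm $x_i$. Then test $\sum_ix_i$ against the sequences $u_l=\sum_iu_l^i$.

(b) The vector $(I-Q_N)x$ is the sum, over $l\le r$ and $k\le N$, of the restrictions of $x$ to the sets $(N,\infty)^{l-1}\times\{k\}\times\N^{r-l}$. Such a restriction has norm at most $\|\pi_{l,k}x\|$.
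\end{proof}

To treat subspaces of $E_r$ and complemented subspaces of $C(L,E_r)$ together, we introduce a class $\mathcal E_r$. A Banach space $Y$ belongs to $\mathcal E_r$ if there are a probability space $(\Omega,\lambda)$ and a bounded operator $T:Y\to L_\infty(\lambda,E_r)$ such that
$$\|Ty\|_1:=\int\|Ty\|\,d\lambda\ge\|y\|\qquad(y\in Y).$$
This class contains $E_r$ and is closed under isomorphisms and subspaces. Members of $\mathcal E_0$ embed into $L_2(\lambda)$, so neither $l_1$ nor $c_0$ belongs to $\mathcal E_0$.

\begin{proposition}\label{descent}
Let $r\ge1$ and $Z\in\mathcal E_r$. If the spaces $l_\infty^d(Y)$, $d\in\N$, embed uniformly into $Z$, then $Y\in\mathcal E_{r-1}$.
\end{proposition}

\begin{proof}
There is a constant $C$ such that for each $d$ there are bounded operators $T_1,\dots,T_d:Y\to L_\infty(\lambda,E_r)$ with
$$\max_i\|y_i\|\le\Big\|\sum_{i=1}^dT_iy_i\Big\|_1\le C\max_i\|y_i\|\qquad(y_1,\dots,y_d\in Y).$$
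Fix $d>C+2$, and suppose that $Y\notin\mathcal E_{r-1}$. We let operators on $E_r$ act pointwise on $E_r$-valued functions.

None of the operators $(I-Q_N)T_i$ is bounded below for the norm $\|\cdot\|_1$. Indeed, regard $(\pi_{l,k}T_iy)_{l\le r,k\le N}$ as a single $E_{r-1}$-valued function on the union of $rN$ copies of $\Omega$. If $(I-Q_N)T_i$ were bounded below, then by Lemma \ref{block}(b) a multiple of the resulting operator would show that $Y\in\mathcal E_{r-1}$.

Put $N_0=1$. Given $N_{i-1}$, choose a unit vector $y_i$ with
$$\|(I-Q_{N_{i-1}})T_iy_i\|_1<1/d.$$
By dominated convergence there is $N_i>N_{i-1}$ such that $z_i=P_{(N_{i-1},N_i]}T_iy_i$ satisfies $\|T_iy_i-z_i\|_1<1/d$. Applying Lemma \ref{block}(a) at each point of $\Omega$, we get
$$C\ge\Big\|\sum_{i=1}^dz_i\Big\|_1-1=\sum_{i=1}^d\|z_i\|_1-1\ge d-2,$$
contrary to the choice of $d$.
\end{proof}

\begin{corollary}\label{notin}
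For every $r\ge0$, neither $c_0$ nor $E_{2r+1}$ belongs to $\mathcal E_r$. In particular, $c_0\not\hr E_r$.
\end{corollary}

\begin{proof}
By Khintchine's inequality the spaces $l_2^d$ embed uniformly into $l_1$. The diagonal of $l_2^d\itp l_2^d$ is $l_\infty^d$. Hence for each $k$ the spaces $l_\infty^d(E_k)=l_\infty^d\itp E_k$ embed uniformly into $E_{k+2}$. Also $l_\infty^d(c_0)=c_0$. Both assertions now follow from the case $r=0$ by induction and Proposition \ref{descent}.
\end{proof}

The next lemma is the familiar control measure argument, see \cite{Do}.

\begin{lemma}\label{control}
If $L$ is compact, $Z\hc C(L,E_r)$ and $c_0\not\hr Z$, then $Z\in\mathcal E_r$.
\end{lemma}

\begin{proof}
Take $T:Z\to C(L,E_r)$ and $S:C(L,E_r)\to Z$ with $ST=I$. For $\|z^*\|\le1$, let $\mu_{z^*}$ be the variation of the regular $E_r^*$-valued measure which represents $S^*z^*$.

Suppose that $\mu_{z_k^*}(O_k)>\delta>0$ for a sequence of disjoint open sets $O_k$. Then there are functions $F_k$ of norm at most one, supported in $O_k$, with $\|SF_k\|>\delta$. The series $\sum SF_k$ is weakly unconditionally Cauchy and divergent. This forces $c_0\hr Z$, by the Bessaga--Pe\l czy\'nski theorem.

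By Grothendieck's criterion, the measures $\mu_{z^*}$ are therefore uniformly integrable with respect to a Radon probability $\lambda$. So for each $\epsilon>0$ there is $C_\epsilon$ with
$$\|SF\|\le\sup_{\|z^*\|\le1}\int\|F\|\,d\mu_{z^*}\le\epsilon\|F\|_\infty+C_\epsilon\|F\|_1.$$
Taking $F=Tz$ and $\epsilon\|T\|\le1/2$, we obtain $\|z\|\le2C_\epsilon\|Tz\|_1$.
\end{proof}

\begin{theorem}\label{l1}
Let $r,r'\ge0$. If $E_{r'}\hr E_r$, or if $E_{r'}\hc C(L,E_r)$ for some compact space $L$, then $r'\le r$.
\end{theorem}

\begin{proof}
Suppose that $r'>r$. Since $E_{r+1}\hc E_{r'}$, we may take $r'=r+1$.

In the first case, tensoring with copies of $l_1$ gives $E_{k+1}\hr E_k$ for all $k\ge r$. Hence $E_{2r+1}\hr E_r$, contrary to Corollary \ref{notin}.

In the second case we get in the same way $E_{k+1}\hc C(L,E_k)$ for all $k\ge r$, and hence
$$E_{2r+1}\hc C(L^{r+1},E_r).$$
As $c_0\not\hr E_{2r+1}$, Lemma \ref{control} gives $E_{2r+1}\in\mathcal E_r$. This again contradicts Corollary \ref{notin}.
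\end{proof}

\section{Complemented copies of $C(\bN^m)$ in $C(L^n,X)$ spaces}\label{seclinf}

We now count the factors equal to $l_\infty$ (Theorem \ref{linf}). Three lemmas on measures come first. An \emph{array} is a bounded family $(\mu_t)_{t\in[N]^m}$ of finite positive measures, where $N\subset\N$ is infinite. Measures on compact spaces are Radon. The first lemma is a gliding hump for arrays.

\begin{lemma}\label{hump}
Let $(\mu_t)_{t\in[N]^m}$ be an array of measures which are absolutely continuous with respect to a probability $\lambda$ on $\Omega$, and let $\epsilon>0$. Then there are an infinite set $M\subset N$, a measurable partition $(A_k)_{k\in\{0\}\cup M}$ of $\Omega$, positive numbers $\epsilon_k$ with $\sum_{k\in M}\epsilon_k\le\epsilon$, and a bounded family of positive measures $\mu_s\ll\lambda$, for $s\subset M$ with $|s|<m$, such that
\begin{enumerate}
\item[(a)] $\mu_t(A_k)\le\epsilon_k$ whenever $t\in[M]^m$ and $k\in M\setminus t$;
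\item[(b)] $\lim_{a\in M}\mu_{s,a}(E)=\mu_s(E)$ whenever $s\subset M$, $|s|<m$, and $E$ is a measurable subset of one of the $A_k$.
\end{enumerate}
If $\Omega=\N$ and $\lambda$ charges every point, the $A_k$ can be taken finite. Some of the $A_k$ may be empty.
\end{lemma}

\begin{proof}
We define $\mu_s$ by downward induction on $|s|$. At each of the $m$ steps we apply the splitting lemma to the countably many sequences $(\mu_{s,a})_a$ and pass to a diagonal subsequence. This gives an infinite set $M_0\subset N$ and sets $D_{s,a}$ such that, along $a\in M_0$, we have $\lambda(D_{s,a})\to0$ and the restrictions of $\mu_{s,a}$ to $\Omega\setminus D_{s,a}$ converge weakly in $L_1(\lambda)$. Their limit is $\mu_s$.

Thin out $M_0$ so that, if $a$ is its $i$th element, the union $D_a$ of the finitely many sets $D_{s,a}$ with $s\subset M_0\cap[1,a)$ has measure less than $2^{-i}$. Put
$$W_a=\bigcup\{D_{a'}:a'\in M_0,\ a'\ge a\}.$$
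These sets decrease and $\lambda(W_a)\to0$. In the case $\Omega=\N$, replace $W_a$ by the smallest tail of $\N$ containing $W_a\cup\{a\}$; both properties persist. By uniform integrability, for every measurable $E$,
\begin{equation}\label{onestep}
\lim_{a\in M_0}\mu_{s,a}(E\setminus W_a)=\mu_s(E).
\end{equation}
The set $E\setminus W_{b_1}$ misses $W_a$ for $a\ge b_1$. So, with $l=m-|s|$, repeated use of \eqref{onestep} gives
\begin{equation}\label{iterated}
\lim_{b_1\in M_0}\cdots\lim_{b_l\in M_0}\mu_{s,b_1,\dots,b_l}(E\setminus W_{b_1})=\mu_s(E).
\end{equation}

Next we choose $k_1<k_2<\cdots$ and infinite sets $M_0\supset M_1\supset\cdots$. Take $k_i\in M_{i-1}$ such that
$$\mu_s(W_{k_i})<\epsilon2^{-i}\qquad\text{for all }s\subset\{k_1,\dots,k_{i-1}\}\text{ with }|s|\le m.$$
By \eqref{iterated} and Ramsey's theorem, there is an infinite $M_i\subset M_{i-1}\cap(k_i,\infty)$ such that
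$$\mu_{s,b}(W_{k_i}\setminus W_{b_1})<\epsilon2^{-i}$$
for all these $s$ with $|s|<m$ and all $b\in[M_i]^{m-|s|}$.

Put $M=\{k_1,k_2,\dots\}$, $\epsilon_{k_i}=\epsilon2^{-i}$ and $A_{k_i}=W_{k_i}\setminus W_{k_{i+1}}$. Let $A_0$ be the rest of $\Omega$. If $k_i\notin t\in[M]^m$, write $t=(s,b)$ with $s$ below $k_i$ and $b$ above it. If $b$ is empty, (a) follows from the choice of $k_i$. Otherwise it follows from $A_{k_i}\subset W_{k_i}\setminus W_{b_1}$. Up to a null set, each $A_k$ misses $W_a$ for all large $a$. Hence (b) follows from \eqref{onestep}.
\end{proof}

For $m=1$ the next statement is Rosenthal's disjointness lemma \cite{R}.

\begin{lemma}\label{ros}
Let $(\rho_t)_{t\in[N]^m}$ be an array on $\bN$ and let $\epsilon>0$. There is an infinite $N'\subset N$ such that $\rho_t(\overline{N'}\setminus t)\le\epsilon$ for all $t\in[N']^m$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{hump} to the restrictions of the $\rho_t$ to $\N$. The sets $A_k$ are finite and disjoint. So there is an infinite $M'\subset M\setminus A_0$ with $M'\cap A_k\subset\{k\}$ for all $k\in M'$. For $t\in[M']^m$, the set $M'\setminus t$ is covered by the $A_k$ with $k\in M\setminus t$. Thus $\rho_t(M'\setminus t)\le\epsilon$.

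As $N'$ runs through an uncountable almost disjoint family of infinite subsets of $M'$, the sets $\overline{N'}\setminus N'$ are pairwise disjoint. One of them is therefore null for all of the countably many $\rho_t$.
\end{proof}

The third lemma is a uniform version of Lusin's theorem. It is the only place where the $F$-space hypothesis is used.

\begin{lemma}\label{lusin}
Let $(\mu_t)_{t\in[N]^m}$ be an array on a compact $F$-space $L$, let $f:L\to[-1,1]$ be Borel, and let $\epsilon>0$. There are an infinite $M\subset N$ and a continuous $g:L\to[-1,1]$ such that
$$\int|f-g|\,d\mu_t\le\epsilon\qquad(t\in[M]^m).$$
\end{lemma}

\begin{proof}
Call a Borel set \emph{tame} if its indicator satisfies the conclusion for every array, of every dimension $m\ge0$, and every $\epsilon$. For a tame set, finitely many arrays over $N$ can be handled with the same $M$ and $g$. To see this, regard each of them as an array of the largest dimension which depends only on an initial segment of $t$, and add them. Complements of tame sets are tame. Below, $\lambda$ is a Radon probability which dominates the array under consideration.

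\emph{Cozero sets are tame.} Let $O=\{w>0\}$, where $w:L\to[0,1]$ is continuous. Apply Lemma \ref{hump} to the measures on $\N$ which give the point $l$ the mass $\mu_t\{\frac1{l+1}<w\le\frac1l\}$. With the resulting finite sets $A_k$, put
$$C_k=\bigcup_{l\in A_k}\Big\{\frac1{l+1}\le w\le\frac1l\Big\}\qquad(k\in\{0\}\cup M).$$
These compact sets form a locally finite family in $O$, and
\begin{equation}\label{mass}
\mu_t\Big(O\setminus\Big(C_0\cup\bigcup_{k\in t}C_k\Big)\Big)\le\epsilon\qquad(t\in[M]^m).
\end{equation}
Each $C_k$ meets only finitely many others. After shrinking $M$, we may assume that the $C_k$, $k\in M$, are disjoint.

Let $(M_\gamma)$ be an uncountable almost disjoint family of infinite subsets of $M$, and put $G_\gamma=C_0\cup\bigcup_{k\in M_\gamma}C_k$. Omitting finitely many of the $C_k$ from this union does not change $\overline{G_\gamma}\setminus O$. For $\gamma\ne\gamma'$, such omissions leave two disjoint relatively closed subsets of $O$, and these are separated. By \eqref{sep}, the sets $\overline{G_\gamma}\setminus O$ are pairwise disjoint. Fix $\gamma$ for which this set is $\lambda$-null.

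Choose a $\sigma$-compact set $Y\subset L\setminus(O\cup\overline{G_\gamma})$ with $\lambda(Y)=\lambda(L\setminus O)$. The sets $Y$ and $G_\gamma$ are separated. By \eqref{sep}, there is a continuous $g:L\to[0,1]$ equal to $1$ on $G_\gamma$ and to $0$ on $Y$. Now \eqref{mass} gives $\int|1_O-g|\,d\mu_t\le\epsilon$ for $t\in[M_\gamma]^m$.

\emph{Countable unions of tame sets are tame.} Let $B=\bigcup_iB_i$ with each $B_i$ tame, and put $N_0=N$. Given $N_{i-1}$, let $k_i=\min N_{i-1}$. Consider the finitely many arrays $(\mu_{s,b})_b$ with $s\subset\{k_1,\dots,k_i\}$ and $|s|\le m$. We find an infinite $N_i\subset N_{i-1}\setminus\{k_i\}$ and a continuous $g_i$ such that
$$\int|1_{B_i}-g_i|\,d\mu_t\le\epsilon2^{-i}\qquad\text{for all }t\in[\{k_1,\dots,k_i\}\cup N_i]^m.$$
The cozero set $O=\bigcup_i\{g_i>1/2\}$ satisfies $\mu_t(B\triangle O)\le2\epsilon$ for $t\in[\{k_1,k_2,\dots\}]^m$. Since cozero sets are tame, so is $B$.

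Thus all Baire sets are tame. The function $f$ agrees $\lambda$-almost everywhere with a bounded Baire function, and the latter is a uniform limit of simple Baire functions. Approximate the finitely many indicators in such a simple function one after another, and truncate the resulting continuous function to $[-1,1]$.
\end{proof}

\begin{theorem}\label{linf}
Let $L$ be a compact $F$-space and $X$ a separable Banach space. Then
$$C(\bN^m)\hc C(L^n,X)\Longrightarrow m\le n.$$
\end{theorem}

\begin{proof}
The case $n=0$ is clear from separability. Suppose that $m>n\ge1$ and that
$$T:C(\bN^m)\to C(L^n,X),\qquad S:C(L^n,X)\to C(\bN^m)$$
satisfy $ST=I$. We shall construct a bounded sequence of functionals on $C(L^n,X)$. Using $T$ we show that it has no weak$^*$ convergent subsequence, and using $S$ we show that it has one.

\emph{Step 1. An unused variable.} Regard $X$ as a subspace of $C(H)$ with $H$ compact. Each $t\in[\N]^m$ is an isolated point of $\bN^m$; let $e_t$ be its indicator. By the Hahn--Banach theorem, there is a signed measure $\nu_t$ on $L^n\times H$ with $\|\nu_t\|\le\|S\|$ and
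$$\int F\,d\nu_t=(SF)(t)\qquad(F\in C(L^n,X)).$$
Let $\mu_t$ be the sum of the $n$ marginals of $|\nu_t|$ on $L$, and let $\lambda$ be a Radon probability dominating all the $\mu_t$. Apply Lemma \ref{hump} with $\epsilon=1/(2\|T\|)$, and keep its notation.

Put $t_0=0$. For $t\in[M]^m$ and $\sigma:\{1,\dots,n\}\to\{0,\dots,m\}$, consider the box
$$R_t^\sigma=A_{t_{\sigma(1)}}\times\cdots\times A_{t_{\sigma(n)}}\times H.$$
For fixed $t$ these boxes are disjoint. By Lemma \ref{hump}(a), the complement of their union has $|\nu_t|$-measure at most $\epsilon$. Since $\int Te_t\,d\nu_t=1$, some $\sigma$ satisfies
\begin{equation}\label{large}
\int_{R_t^\sigma}Te_t\,d\nu_t\ge c:=\tfrac12(m+1)^{-n}.
\end{equation}
By Ramsey's theorem, one $\sigma$ works for all $t\in[M']^m$, where $M'\subset M$ is infinite. Write $R_t=R_t^\sigma$. As $m>n$, we can fix $i\in\{1,\dots,m\}$ outside the range of $\sigma$. The box $R_t$ does not depend on $t_i$.

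\emph{Step 2. Modified functionals.} Choose a countable set $\mathcal D\subset C(L)$ such that all the $Te_t$ lie in the closed span of the tensors $f_1\otimes\cdots\otimes f_n\otimes x$ with $f_j\in\mathcal D$ and $x\in X$. Let $\Sigma$ be the $\sigma$-algebra generated by $\mathcal D$. Let $\mathbb E$ be the conditional expectation onto $\Sigma$ with respect to $\lambda$. For $t\in[M']^m$ define
$$\psi_t(f_1\otimes\cdots\otimes f_n\otimes x)=\int_{R_t}\mathbb Ef_1\otimes\cdots\otimes\mathbb Ef_n\otimes x\,d\nu_t.$$
This is meaningful because $\mu_t\ll\lambda$.

The operator $\mathbb E\otimes\cdots\otimes\mathbb E\otimes I$ is a contraction from $C(L^n,X)$ into $L_\infty(\lambda)\itp\cdots\itp L_\infty(\lambda)\itp X$. The natural map from the latter space into $L_\infty(|\nu_t|)$ is also a contraction, as one sees on sums of tensors of simple functions. So $\psi_t$ extends to a functional on $C(L^n,X)$ with $\|\psi_t\|\le\|S\|$. Since $\mathbb E$ fixes $\mathcal D$, inequality \eqref{large} gives $\psi_t(Te_t)\ge c$.

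\emph{Step 3. Reduction to the diagonal.} The measure $T^*\psi_t$ on $\bN^m$ has mass at least $c$ at the point $t$. Let $\rho_t$ be the sum of the $m$ marginals of $|T^*\psi_t|$. Lemma \ref{ros} gives an infinite $N\subset M'$ with $\rho_t(\overline N\setminus t)\le c/3$ for all $t\in[N]^m$. Split $N$ into disjoint infinite sets $N_1,\dots,N_m$.

Let $t\in N_1\times\cdots\times N_m$ be increasing. Every point of $\overline{N_1}\times\cdots\times\overline{N_m}$ other than $t$ has a coordinate in $\overline N\setminus t$. Hence, for each clopen subset $G$ of this product,
\begin{equation}\label{diag}
\psi_t(T1_G)\ge2c/3\ \text{ if }t\in G,\qquad\psi_t(T1_G)\le c/3\ \text{ if }t\notin G.
\end{equation}

Fix an increasing tuple $s\in N_1\times\cdots\times N_{i-1}$. From now on $t=(s,a,b)$ is increasing, with $a\in N_i$ and $b=(b_{i+1},\dots,b_m)\in N_{i+1}\times\cdots\times N_m$. Choose free ultrafilters $\mathcal U_l$ on $N_l$, and write
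$$\Lim_b=\lim_{b_{i+1}\to\mathcal U_{i+1}}\cdots\lim_{b_m\to\mathcal U_m},\qquad\Psi_a(F)=\Lim_b\psi_{s,a,b}(F).$$
If $i=m$, then $b$ is empty and no limit is taken.

Given an infinite set $A\subset N_i$, choose $A'\subset A$ with both $A'$ and $A\setminus A'$ infinite. Let $G$ be the product of the sets $\overline{N_l}$, with $\overline{A'}$ in place of $\overline{N_i}$. By \eqref{diag}, the sequence $(\Psi_a(T1_G))_{a\in A}$ diverges. Thus
\begin{equation}\label{nosub}
(\Psi_a)\text{ has no weak$^*$ convergent subsequence.}
\end{equation}

\emph{Step 4. A compactness property.} Put $J_0=\{j:\sigma(j)<i\}$ and $J_1=\{j:\sigma(j)>i\}$. These sets partition $\{1,\dots,n\}$. For $j\in J_0$, the $j$th side of $R_{s,a,b}$ is a fixed member $B_j$ of the partition $(A_k)$. For $j\in J_1$, it is $A_{b_{\sigma(j)}}$.

Let $g=(g_j)_{j\in J_0}$ and $h=(h_j)_{j\in J_1}$ be families of Borel functions from $L$ to $[-1,1]$, and let $x$ be in the unit ball of $X$. Write $g\otimes h\otimes x$ for their tensor product, with each function in its own coordinate. Define
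\begin{align*}
\theta_{a,b}(g,h,x)&=\int_{R_{s,a,b}}g\otimes h\otimes x\,d\nu_{s,a,b},\\
d_{g,x}(a,a')&=\Lim_b\ \sup_h|\theta_{a,b}(g,h,x)-\theta_{a',b}(g,h,x)|.
\end{align*}
We claim that each pseudometric $d_{g,x}$ is totally bounded.

If not, there are $\delta>0$ and an infinite set whose points are at mutual distances greater than $\delta$. Choose recursively $a_1<a_2<\cdots$ in this set, with $\sum_{k>a_1}\epsilon_k<\delta/8$, together with tuples $b^{pq}$ and families $h^{pq}$ for $p<q$, so that
\begin{equation}\label{apart}
|\theta_{a_p,b^{pq}}(g,h^{pq},x)-\theta_{a_q,b^{pq}}(g,h^{pq},x)|>\delta.
\end{equation}
The tuples $b^{pq}$ can be taken arbitrarily far out. So we may require that they are pairwise disjoint and that $b^{pq}$ lies strictly between $a_q$ and $a_{q+1}$. Define Borel functions $f_j:L\to[-1,1]$ by
$$f_j=g_j1_{B_j}\quad(j\in J_0),\qquad f_j=\sum_{p<q}h_j^{pq}\,1_{A_{b^{pq}_{\sigma(j)}}}\quad(j\in J_1).$$

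Let $t$ be either $(s,a_p,b^{pq})$ or $(s,a_q,b^{pq})$. The functions $f_1\otimes\cdots\otimes f_n\otimes x$ and $1_{R_t}\,g\otimes h^{pq}\otimes x$ differ by at most $1$. They differ only at points having a coordinate in some $A_k$ with $k>a_1$ and $k\notin t$. By Lemma \ref{hump}(a), their $\nu_t$-integrals differ by at most $\delta/8$.

Now apply Lemma \ref{lusin}, once for each $j$, to the array
$$\mu'_{pq}=\mu_{s,a_p,b^{pq}}+\mu_{s,a_q,b^{pq}}\qquad(p<q).$$
We obtain an infinite set $P$ and continuous functions $f'_j:L\to[-1,1]$ such that
$$\int|f_j-f_j'|\,d\mu'_{pq}\le\frac{\delta}{8n}\qquad(p<q\text{ in }P).$$
Put $F=f_1'\otimes\cdots\otimes f_n'\otimes x$. Replacing the $f_j$ by the $f'_j$ changes each of the two integrals by at most a further $\delta/8$. So \eqref{apart} yields
$$|(SF)(s,a_p,b^{pq})-(SF)(s,a_q,b^{pq})|>\delta/2\qquad(p<q\text{ in }P).$$
But $SF$ is continuous on $\bN^m$, so its sections $(SF)(s,a,\cdot)$, $a\in\bN$, form a norm compact subset of $C(\bN^{m-i})$. This contradiction proves the claim.

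\emph{Step 5. A convergent subsequence.} The $\sigma$-algebra $\Sigma$ is countably generated. Hence the set of $\Sigma$-measurable functions from $L$ to $[-1,1]$ has a countable subset $\mathcal G$ which is dense in it for the $L_1(\mu_s)$ seminorm. Let $X_0$ be a countable dense subset of the unit ball of $X$. By Step 4 and a diagonal argument, there is an infinite $A\subset N_i$ which is a Cauchy sequence for every $d_{g,x}$ with $g\in\mathcal G^{J_0}$ and $x\in X_0$.

Let $F=f_1\otimes\cdots\otimes f_n\otimes x$, where now $f_j\in C(L)$, $\|f_j\|\le1$ and $x\in X_0$. Let $\eta>0$. For $j\in J_1$ put $h_j=\mathbb Ef_j$. For $j\in J_0$ choose $g_j\in\mathcal G$ with $\int|\mathbb Ef_j-g_j|\,d\mu_s<\eta$. Then
$$|\psi_{s,a,b}(F)-\theta_{a,b}(g,h,x)|\le\sum_{j\in J_0}\int_{B_j}|\mathbb Ef_j-g_j|\,d\mu_{s,a,b}.$$
Lemma \ref{hump}(b) extends from sets to bounded measurable functions on $B_j$. Applying it successively to $b_m,\dots,b_{i+1}$ and $a$, we get
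$$\limsup_{a\in A}\Big|\Psi_a(F)-\Lim_b\theta_{a,b}(g,h,x)\Big|\le n\eta.$$
By the choice of $A$, the numbers $\Lim_b\theta_{a,b}(g,h,x)$ converge along $A$. Since $\eta$ is arbitrary, so do the numbers $\Psi_a(F)$. Such tensors $F$ span a dense subspace of $C(L^n,X)$, and $(\Psi_a)$ is bounded. Hence $(\Psi_a)_{a\in A}$ is weak$^*$ convergent, contrary to \eqref{nosub}.
\end{proof}

\begin{corollary}
Let $K_1,\dots,K_m$ and $L_1,\dots,L_n$ be compact $F$-spaces whose spaces of continuous functions contain copies of $l_\infty$. If
$$C(K_1\times\cdots\times K_m)\sim C(L_1\times\cdots\times L_n),$$
then $m=n$. In particular, the injective tensor powers of $l_\infty$ are mutually non-isomorphic, and so are those of $l_\infty/c_0$.
\end{corollary}

\begin{proof}
Copies of $l_\infty$ are always complemented, so $C(\bN^m)\hc C(K_1\times\cdots\times K_m)$. The disjoint union $L$ of the $L_j$ is an $F$-space, and $L_1\times\cdots\times L_n$ is clopen in $L^n$. Theorem \ref{linf} gives $m\le n$. The reverse inequality follows by symmetry.
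\end{proof}

\section{Complemented copies of $C(\bN^2\times K)$ in $C(\bN^2)$}\label{secabs}

It remains to find the isomorphisms which do occur among the spaces \eqref{spaces}. Relation \eqref{prs} was proved in \cite{PRS} by averaging over the fibers of a group operation. We also average over fibers, but we need averages which remain jointly continuous in two additional $\bN$ variables. Hadamard matrices provide them. Sign matrices were used in a related way in \cite{KSZ} to produce complemented copies of $c_0$.

\begin{theorem}\label{absorb}
For every compact metric space $K$,
$$C(\bN^2\times K)\sim C(\bN^2).$$
\end{theorem}

\begin{proof}
Let $\Delta=\{-1,1\}^{\N}$. By Milutin's theorem, $C(K)\hc C(K\times\Delta)\sim C(\Delta)$. Both spaces in the statement are isomorphic to their squares. By the decomposition method, it suffices to prove that
$$C(\bN^2\times\Delta)\hc C(\bN^2).$$

Let $H_k$ be the $k$th Kronecker power of the matrix
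$$\begin{pmatrix}-1&1&1&1\\1&-1&1&1\\-1&-1&1&-1\\-1&-1&-1&1\end{pmatrix}.$$
It is a sign matrix of order $4^k$, its rows are orthogonal, and its entries add up to $0$. Give $\Omega=\prod_k\{1,\dots,4^k\}$ the product of the uniform probabilities, and put
$$w_k(y,z)=H_k(y_k,z_k)\qquad(y,z\in\Omega).$$
The $w_k$ are independent symmetric signs on $\Omega^2$, and $w=(w_k):\Omega^2\to\Delta$ is continuous. For finite $D\subset\N$ and $x\in\Delta$, write $w_D=\prod_{k\in D}w_k$ and $x_D=\prod_{k\in D}x_k$. By the orthogonality of the rows, the operator on $L_2(\Omega)$ with kernel $w_D$ has norm $\prod_{k\in D}2^{-k}$. Therefore
\begin{equation}\label{had}
\Big|\iint w_D(y,z)f(y)g(z)\,dy\,dz\Big|\le\|f\|_\infty\|g\|_\infty\prod_{k\in D}2^{-k}.
\end{equation}

Let $V=L_\infty(\N\times\Omega)$. Then $V\sim l_\infty$, so $V\itp V\sim C(\bN^2)$. Since $l_\infty\itp C(\Omega)$ is a subspace of $V$, the formula
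$$(TF)\big((a,y),(b,z)\big)=F(a,b,w(y,z))$$
defines a contraction $T:C(\bN^2\times\Delta)\to V\itp V$.

For $f,g\in V$, $a,b\in\N$ and $x\in\Delta$, put
\begin{align*}
S_N(f\otimes g)(a,b,x)&=\iint f(a,y)g(b,z)\prod_{k\le N}\big(1+x_kw_k(y,z)\big)\,dy\,dz\\
&=\sum_{D\subset\{1,\dots,N\}}x_D\iint w_D(y,z)f(a,y)g(b,z)\,dy\,dz.
\end{align*}
The product in the first line is a probability density which depends on finitely many coordinates of $x$, $y$ and $z$. Hence $S_N(f\otimes g)$ is a finite sum of elementary tensors in $l_\infty\itp l_\infty\itp C(\Delta)$. For the same reason, each functional $S_N(\cdot)(a,b,x)$ is a convex combination of tensor products of two norm one functionals on $V$. So $S_N$ extends to a contraction from $V\itp V$ into $C(\bN^2\times\Delta)$.

We have $\sum_D\prod_{k\in D}2^{-k}=\prod_k(1+2^{-k})<\infty$. By \eqref{had}, the sequence $S_N(f\otimes g)$ converges in norm. Thus $(S_N)$ converges strongly to a contraction $S$. The functions $w_D$ are orthonormal, so $ST$ fixes $u\otimes v\otimes x_D$ for all $u,v\in l_\infty$ and all finite $D$. Hence $ST=I$.
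\end{proof}

We also need the following block diagonal isomorphism, which goes back to \cite{AG1}. We include the short proof.

\begin{lemma}\label{c0}
$C(\bN,l_1)\sim c_0(C(\bN,l_1))$.
\end{lemma}

\begin{proof}
Identify $C(\bN,l_1)$ with the space of functions $F:\N\times\N\to l_1(l_1)$ which have relatively compact range. Let $\iota_k$ and $\pi_k$ be the coordinate injections and projections of $l_1(l_1)$. An element $(F_k)$ of the $c_0$-sum gives such a function by $F(k,a)=\iota_kF_k(a)$. The map $F\mapsto(\pi_kF(k,\cdot))_k$ is a left inverse. It takes values in the $c_0$-sum because $\pi_k\to0$ uniformly on compact sets. The decomposition method finishes the proof.
\end{proof}

\section{A classification of the $C(\bN^n\times K,E_r)$ spaces}\label{secclass}

Throughout this section $n,n',r,r'$ are nonnegative integers and $K,K'$ are compact metric spaces. We begin with the necessary conditions.

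\begin{theorem}\label{nec}
If $C(\bN^{n'}\times K',E_{r'})\hc C(\bN^n\times K,E_r)$, then $n'\le n$ and $r'\le r$.
\end{theorem}

\begin{proof}
The first space contains complemented copies of $C(\bN^{n'})$ and of $E_{r'}$. Apply Theorem \ref{linf} with $L=\bN$ and $X=C(K,E_r)$, and Theorem \ref{l1} with $L=\bN^n\times K$.
\end{proof}

\begin{theorem}\label{iso}
For infinite $K$ and $K'$, conditions {\rm(a)} and {\rm(b)} are equivalent.
\begin{enumerate}
\item[(a)] $C(\bN^n\times K,E_r)\sim C(\bN^{n'}\times K',E_{r'})$.
\item[(b)] $n=n'$, $r=r'$, and either $n\ge2$ or $C(K)\sim C(K')$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). Theorem \ref{nec} gives $n=n'$ and $r=r'$. If $n=1$, then $C(K)\sim C(K')$ by Theorem \ref{AG} and Corollary \ref{notin}. The case $n=0$ reduces to this one by tensoring with $l_\infty$.

Assume (b). If $C(K)\sim C(K')$, tensor this isomorphism with $C(\bN^n,E_r)$. If $n\ge2$, Theorem \ref{absorb} shows that both spaces in (a) are isomorphic to $C(\bN^n,E_r)$.
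\end{proof}

The last theorem covers the remaining infinite dimensional spaces in \eqref{spaces}, among them the tensor powers of $l_1$ and of $l_\infty$.

\begin{theorem}\label{finite}
For finite $K$ and $n+r\ge1$, conditions {\rm(a)} and {\rm(b)} are equivalent.
\begin{enumerate}
\item[(a)] $C(\bN^n\times K,E_r)\sim C(\bN^{n'}\times K',E_{r'})$.
\item[(b)] $n=n'$, $r=r'$, and at least one of the following holds:
\begin{enumerate}
\item[(i)] $K'$ is finite;
\item[(ii)] $n\ge2$;
\item[(iii)] $n=1$, $r\ge1$ and $C(K')\sim c_0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{nec} we may assume that $n=n'$ and $r=r'$. The space $Z=C(\bN^n,E_r)$ is isomorphic to its square, so (a) says that $Z\sim C(K',Z)$. This is true if $K'$ is finite. By Theorem \ref{absorb} it is also true if $n\ge2$.

Let $K'$ be infinite and $n\le1$. Then $c_0\hc C(K',Z)$. If $n=0$, then (a) fails by Corollary \ref{notin}. If $n=1$ and $r=0$, it fails because $l_\infty$ has no complemented copy of $c_0$. If $n=1$ and $r\ge1$, Lemma \ref{c0} gives
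$$Z\sim C(\bN\times[1,\omega],E_r).$$
By Theorem \ref{iso}, (a) is then equivalent to $C(K')\sim C([1,\omega])\sim c_0$.
\end{proof}

If $L$ is a compact $F$-space, then $C(L)$ is a Grothendieck space. For $n=1$ and $X=\mathbb R$, this weaker property already gives the conclusion of Theorem \ref{linf}, by the Cembranos--Freniche theorem. Our proof for general $n$ uses more, through Lemma \ref{lusin}.

\begin{problem}
Suppose that $C(L)$ is a Grothendieck space and $C(\bN^m)\hc C(L^n)$. Must $m\le n$?
\end{problem}

\end{document}
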